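# A complete set of identification strategies for combining experimental studies with external data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Analyses that combine a trial with external data usually rest on conditions about conditional means of potential outcomes. Examples are exchangeability over treatment, transportability in mean or in effect measure, and no interaction between treatment and study setting. Identification has been established one design at a time, with no general way to tell whether a strategy has been missed. We prove that two operations suffice: solving the assumed conditions within covariate strata, and standardizing the solutions. We allow any number of studies and treatments, different recorded covariates in each study, and a different conditioning set in each condition. On the difference, ratio, odds ratio, and other common scales, an algorithm using polynomially many arithmetic operations either derives an identifying formula or correctly reports that none exists. For general smooth conditions, the same operations are complete for local identification and yield all local testable implications. For linear conditions on means and generic, sufficiently varied covariates, the identified set is either a single point or the whole real line.

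## 1 INTRODUCTION

Trials are often analyzed together with external data, to supply historical controls [1] or to compare treatments that were never randomized against each other [2]. Ung et al. [3] organized these analyses into study templates, giving sufficient conditions and an identifying formula for each; see also [4]. Their templates cover transportability in mean and in effect measure, study engagement effects, and target populations outside the trial. Such a catalogue leaves the converse open. When a design is not listed and no formula comes to mind, is the effect unidentified, or has a strategy been missed? The answer is not evident, because conditions stated for different covariate sets form a coupled system of integral equations.

For causal diagrams, the corresponding question led to completeness theorems for the do-calculus [5, 6] and for transportability [7]. These do not apply here, since a diagram cannot state that a difference or ratio of means is shared while the means differ. When sources record different variables, sound graphical procedures exist [8, 9], but the do-calculus is incomplete [10]. In the potential outcomes framework, necessary and sufficient conditions are known for instrumental variable models with at most one conditioning set [11, 12]. Efficiency theory for data fusion takes identification as given [13]. Work on collapsibility explains which effect measures can be standardized [14, 15], but does not cover general systems of conditions. We know of no completeness theorem for the conditions used in [3].

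Here we prove one. Our main result (Proposition 4) applies to smooth conditions in which covariates appear only to the right of the conditioning bar. It reduces local identification to a sequence of covariate-free problems, one for each conditioning set. For conditions of the kind used in [3], it gives an exact criterion for identification at all laws (Proposition 5). For linear conditions on means, it gives a generic dichotomy that includes instrumental variable and difference-in-differences designs (Proposition 6). Proofs are in the Supplement.

## 2 SETUP AND DATA

### 2.1 Sampling scheme

We consider finitely many separately sampled sources, indexed by $S$. Probabilities refer to the composite dataset obtained by appending them, as in the non-nested design of [3].

### 2.2 Notation

Let $X=(X_1,\dots,X_p)$ be the covariates and $X_J$ the subvector indexed by $J\subseteq\{1,\dots,p\}$. Each covariate takes values in a finite set or in $[0,1]$. Densities $f$ and averages over covariates are taken with respect to the uniform distribution on these sets.

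We collect the other variables in a vector $Z\in\mathbb R^r$. Its entries are known functions of the source, treatments, instruments, and potential outcomes, and the constant 1 lies in their span. For example, $Z$ may list the indicators $1\{S=s\}$ and the products $1\{S=s\}Y^a$. Define
$$\theta_J(x_J)=f(x_J)\,\mathrm E[Z\mid X_J=x_J].$$
In the example, conditional potential outcome means are ratios of entries of $\theta_J$. For $K\subset J$, the function $\theta_K$ is the average of $\theta_J$ over the covariates in $J\setminus K$. All these functions are therefore determined by $\theta=\theta_{\{1,\dots,p\}}$, which we call the *law*.

We write $\Omega\subseteq\mathbb R^r$ for the open convex cone of admissible values. In the example, it requires positive source probabilities and means inside the outcome range.

### 2.3 Data

Let $\mathcal J$ be a list of covariate sets that includes $\emptyset$. For each $J\in\mathcal J$, the investigator knows the function $D_J\theta_J(\cdot)$, where $D_J$ is a given linear map. The map $D_\emptyset$ includes the total mass, which is one.

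This describes sources that record different covariates, as well as published subgroup summaries. With finite-valued variables, $Z$ can be chosen so that these functions are the entire observed distribution. In Sections 5.3 and 5.4, our results concern the entire observed distribution for general outcomes.

### 2.4 Simplifying assumptions

We assume consistency and positivity, the latter in the form that $\theta$ takes values in a compact subset of $\Omega$. The identifying formulas in Sections 5.3 and 5.4 need only finite means and a common covariate support.

## 3 CAUSAL ESTIMANDS

The estimand is $\psi(\theta_\emptyset)$, where $\psi$ is real-analytic on $\Omega$ and $\psi(tz)=\psi(z)$ for $t>0$. Examples are $\mathrm E[Y^a\mid S=s]$ and contrasts of such means.

The estimand is *identified* if any two laws in the model with the same data give it the same value. It is *locally identified* at $\theta$ if every law in the model that has the same data, and is close enough to $\theta$ in supremum norm, gives the same value as $\theta$.

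## 4 CORE IDENTIFIABILITY CONDITIONS

### 4.1 Conditions that hold within strata

The following two conditions apply throughout.

(C1) *Stratum-wise restrictions.* For each $J\in\mathcal J$ there is a set $C_J\subseteq\Omega$, closed under multiplication by positive constants, such that $\theta_J(x_J)\in C_J$ for almost every $x_J$. The *model* is the set of laws satisfying these restrictions. We allow $C_J=\Omega$.

(C2) *Smoothness.* Each $C_J$ is the image of an open subset of a Euclidean space under a real-analytic embedding $\varphi_J$. Either that open set is connected, or $\varphi_J$ is rational. In the second case, for $J=\emptyset$, $\psi$ is also rational.

Thus $C_J$ collects everything that is assumed given $X_J$. The conditioning sets need not be nested, and they may include covariates that no source records.

### 4.2 Reasoning about compatibility

Two further notions ensure that conditions at different sets can hold together without degeneracy. Let $V_J$ be the linear span of $C_J$.

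(C3) *Linear identities are carried to coarser strata.* $V_K\subseteq V_J$ whenever $K\subset J$ are listed.

A linear identity that holds in every stratum of $X_J$ also holds after averaging. Condition (C3) asks that it be written down for the smaller set.

A point $z\in C_J$ is *balanced* if every linear functional whose restriction to $C_J$ has a local minimum at $z$ vanishes on $C_J$. This means that $z$ can be split into nearby strata that vary in all directions and still satisfy the assumptions. We verify (C3) and balance for the conditions of Section 5.3. Section 5.4 needs neither.

## 5 IDENTIFICATION

### 5.1 Identification by solving and standardizing

The algorithm visits the listed sets from largest to smallest. At $J$ it computes
$$\bar\Lambda_J=\ker D_J\cap\bigcap_{J'\in\mathcal J,\ J'\supsetneq J}\Lambda_{J'},\qquad N_J(z)=T_zC_J\cap\bar\Lambda_J,$$
where $T_zC_J$ is the tangent space at $z$. Call $z\in C_J$ *regular* if $N_J(z)$ has the smallest possible dimension, and set
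$$\Lambda_J=\operatorname{span}\{N_J(z):z\text{ regular}\}.$$
The algorithm *succeeds* if the derivative $d\psi(z)$ vanishes on $N_\emptyset(z)$ at every regular $z\in C_\emptyset$. Otherwise it *fails*.

The space $\bar\Lambda_J$ contains the directions left unknown after reading the data and standardizing what was learned in finer strata. The space $\Lambda_J$ spans the directions left unknown after also solving the conditions given $X_J$. The two operations are those of the g-formula [16] and of the classical rank condition [17].

With probability one, $\Lambda_J$ is obtained by evaluating the Jacobian of $\varphi_J$ at $r$ random points and using Gaussian elimination. The cost is polynomial in $r$, $p$, and $|\mathcal J|$. It does not depend on how many values the covariates take.

A law is *regular* if each $\theta_J$ takes values in a compact set of regular points. This excludes, for example, strata in which an instrument is irrelevant.

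**Proposition 1.** *If the algorithm succeeds, then $\psi$ is locally identified at every regular law in the model.*

### 5.2 Completeness

At each step, the algorithm keeps only linear functionals that can be recovered in every regular stratum. One might expect this to lose information, because equations at coarse strata also constrain the unknowns at fine strata.

Sometimes it does. Suppose that three populations share $\mathrm E[Y\mid X]$, their covariate distributions are known, and the marginal mean of $Y$ is known in two of them. If $X$ is binary, two equations generically determine the two stratum means, as in ecological regression [18], and hence the third marginal mean. The argument breaks down once $X$ has three values. We show that every such gain depends on covariates being coarse or specially distributed.

Consider an array $z(i)$ of regular points of $C_J$, indexed by a finite grid $\Gamma_J=\prod_{j\in J}\Gamma_j$. The array is *rich* if, for every array $w(i)\in\Lambda_J$, there is an array $n(i)\in N_J(z(i))$ with the same averages as $w$ along each coordinate. For $J=\emptyset$, this requires only regularity.

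A law is *rich* if there are finite sets $\Gamma_j$ of covariate values, interior ones for continuous covariates, such that every listed $\theta_J$ is continuous at the points of $\Gamma_J$ and forms a rich array there. A single such grid suffices.

**Proposition 2.** *Let $\theta$ be a rich law in the model and let $\epsilon>0$. Every $z\in C_\emptyset$ that is close enough to $\theta_\emptyset$ and satisfies $z-\theta_\emptyset\in\bar\Lambda_\emptyset$ equals $\theta'_\emptyset$ for some law $\theta'$ in the model. This law has the same data as $\theta$ and is within $\epsilon$ of it.*

In words, every small ambiguity left at the last step of the algorithm is a real ambiguity in the full problem. The next result shows that rich laws are plentiful. A *step law* is constant on the cells of a partition of $[0,1]^p$ into products of equal intervals, so it can also be viewed as a law with finite-valued covariates.

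**Proposition 3.**

*(a) If every side of $\Gamma_J$ has at least $|J|\dim\Lambda_J$ points, the rich arrays form an open set of full measure.*

*(b) Assume (C3). Let $\theta$ be a continuous law or a step law in the model on $[0,1]^p$, and suppose that all values of the listed $\theta_J$ are balanced. For every $\epsilon>0$, the model contains a step law $\theta'$ within $\epsilon$ of $\theta$ that is regular and rich on the grid of all cell midpoints. Moreover, $\theta'_\emptyset$ can be any regular point of total mass one that is close enough to $\theta_\emptyset$.*

The three-population example has $|J|\dim\Lambda_J=3$, so the bound in (a) is exact there. Combining these results gives our main result.

**Proposition 4.** *Assume (C3), and suppose that some point is balanced in every $C_J$. The following are equivalent.*

1. *The algorithm succeeds.*
2. *The estimand is locally identified at every regular law in the model, whatever the covariate spaces.*
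3. *The estimand is locally identified at every regular law in the model with finite-valued covariates.*

*If the algorithm fails, there is a closed null subset of $C_\emptyset$ such that the estimand is not locally identified at any rich law in the model whose $\theta_\emptyset$ lies outside that subset.*

### 5.3 Identification under transportability in mean or in effect measure

Suppose that source $s$ records the covariates $X_{O_s}$, and possibly treatment $A$ and outcome $Y$. To allow study engagement effects, we index potential outcomes by $u=(e,a)$, where $e$ is a study setting and $a$ a treatment. Source $s$ operates in setting $e(s)$. When engagement effects are absent, there is only one setting. Write
$$\mu_{s,u}(x_J)=\mathrm E[Y^u\mid X_J=x_J,S=s].$$

These means lie in an open interval $I$. The scale is a real-analytic function $h$ on $I$ with $h'>0$. We assume that $h$ is the identity or that $H=h^{-1}$ is not a polynomial. This covers the difference, ratio, odds ratio, probit, and complementary log-log scales.

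#### Identifiability conditions

(T1) *Exchangeability and positivity for treatment.* For each triple $(s,a,J)$ on a given list, with $J\subseteq O_s$,
$$\mu_{s,(e(s),a)}(x_J)=\mathrm E[Y\mid X_J=x_J,S=s,A=a].$$
If source $s$ records outcomes, and $a$ is randomized or uniformly used there, the list includes $(s,a,O_s)$.

(T2) *Transportability and no interaction.* For each listed $J$, the array with entries $h(\mu_{s,u}(x_J))$ lies in a given linear space $L_J$. This space contains every array of the form $\eta_{s,(e,a)}=\alpha_e+\beta_a$.

The last requirement says that the equations hold when all populations are identical and setting does not interact with treatment. Transportability in mean, transportability in effect measure, and the no-interaction conditions of [3] all have this form.

The list $\mathcal J$ contains $\emptyset$, each $O_s$, and each set used in a condition. The estimand is $\sum_uc_u\mu_{s,u}$ or $\sum_uc_uh(\mu_{s,u})$, where the means are marginal and $s$ is the target population.

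#### Identification

Apply the following rules from the largest set to the smallest.

- **(R0)** On the difference scale, any equation involving only one source that follows from $L_J$ is added to the equations for all smaller listed sets.
- **(R1) Read.** The means specified in (T1) are known.
- **(R2) Standardize.** If $J\subset J'\subseteq O_s$ and $\mu_{s,u}(x_{J'})$ is known, then so is $\mu_{s,u}(x_J)=\mathrm E[\mu_{s,u}(X_{J'})\mid X_J=x_J,S=s]$. On the difference scale, the same applies to known linear combinations of means within source $s$.
- **(R3) Anchor.** A linear combination of the $h(\mu_{s,u}(x_J))$ is known if it follows linearly from the equations of $L_J$ and the known transformed means (on the difference scale, the known combinations).

The estimand is *derived* if it is known at $J=\emptyset$, or if every mean appearing in it is.

**Proposition 5.** *Under (T1) and (T2), the estimand is identified from the observed distribution if and only if rules (R0)–(R3) derive it. The rules can be run in polynomially many arithmetic operations.*

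*If the estimand is derived, the resulting formula holds for arbitrary covariate and outcome distributions with common support and finite means. If it is not, there are two distributions with finite-valued covariates and two-valued outcomes that satisfy all the conditions, have the same observed distribution, and give different values of the estimand.*

Under common support, the rules derive every estimand identified in [3]. They also settle necessity. For example, consider a third population that records only covariates, and assume only that conditional risk ratios transport to it. Then neither its marginal risk difference nor its marginal risk ratio is identified.

Figure 1 shows a design that requires alternating the rules.

**Figure 1.** Data structure with two marginally randomized trials and a registry.

| Source | Recorded covariates | Treatments with outcomes |
|---|---|---|
| Index trial, $S=1$ | $X_1$ | $A=1,\ A=0$ |
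| External trial, $S=0$ | $X_1,X_2$ | $A=2,\ A=0$ |
| Registry, $S=2$ | $X_1,X_2$ | None |

Suppose that the effect of treatment 2 versus 0 transports from the external trial to the registry given $(X_1,X_2)$, and from the registry to the index trial given $X_1$. Let $\tau(X_1,X_2)$ be the conditional mean difference in the external trial. On the difference scale, the rules give
$$\mathrm E[Y^1-Y^2\mid S=1]=\mathrm E[Y\mid S=1,A=1]-\mathrm E[Y\mid S=1,A=0]-\mathrm E\big[\mathrm E[\tau\mid X_1,S=2]\,\big|\,S=1\big].$$
If both conditions hold instead on the ratio scale, the rules stop at the registry, and Proposition 5 shows that no formula exists. Recording outcomes under uniform use of $A=0$ in the registry restores identification.

### 5.4 Identification under general linear conditions on means

Now let $G\in\mathcal G$ be a finite-valued design variable, such as a combination of source, instrument, and treatment history. Let $Y^u$, $u\in\mathcal U$, be real-valued potential outcomes, possibly measured at different times. We observe $(X,G)$ for everyone, and $Y^u$ for specified pairs $(g,u)$.

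#### Identifiability conditions

Each condition has the form
$$\sum_l c_l\,\mathrm E[Y^{u_l}\mid X_J,\ G\in B_l]=0,$$
with its own set $J$, constants $c_l$, and arbitrary nonempty $B_l\subseteq\mathcal G$. The estimand is a linear combination of the same kind with $J=\emptyset$. Outcomes are otherwise unrestricted. This class includes sequential mean exchangeability, parallel trends, and mean independence of an instrument combined with no-interaction conditions.

#### Identification

**Proposition 6.** *Suppose either that every covariate is finite-valued with at least $p|\mathcal G||\mathcal U|$ values, or that every covariate is continuous. The following holds for almost every distribution of $(X,G)$ in the first case, and for a residual set of positive continuous densities in the second.*

*For every outcome distribution satisfying the conditions, the set of values of the estimand compatible with the observed distribution is a single point if the algorithm succeeds, and is $\mathbb R$ if it fails.*

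Here a residual set is one that contains a countable intersection of open dense sets, in the supremum norm. Thus, when the algorithm fails, no generically satisfied relevance or rank condition can restore identification.

### 5.5 Testable implications

Return to the general setting, with finite-valued covariates. For unlisted $J$, put $C_J=\Omega$ and $D_J=0$, and let $\Lambda_J$ be the intersection of $\Lambda_{J'}$ over listed $J'\supset J$.

Given candidate data $\hat D_J(\cdot)$, the *stratum equations* ask for functions $\tilde\theta_J$ with values in $C_J$ such that
$$D_J\tilde\theta_J=\hat D_J,\qquad \tilde\theta_K-(\tilde\theta_J)_K\in\Lambda_J\quad\text{for all }K\subset J.$$
Here $(\tilde\theta_J)_K$ is the average over $J\setminus K$. These equations can be solved one stratum at a time, starting from the largest set. Data generated by a law in the model always admit a solution.

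**Proposition 7.** *Let $\theta$ be a law in the model that is rich on the grid of all covariate values. If the stratum equations have a solution close enough to $(\theta_J)_J$, then the candidate data are generated by a law in the model.*

Near such a law, therefore, there are no further restrictions to test. The agreement between trial and external control means noted in [3] is one instance of these equations.

## 6 ESTIMATION AND INFERENCE

With finite-valued covariates, the formula in Proposition 5 is a smooth function of cell proportions and cell means. Under finite outcome variances, its plug-in estimator is asymptotically normal by the delta method. With continuous covariates, each use of (R2) is a regression within one source, which suggests an iterated regression estimator. Different derivations agree in the model but may give estimators with different variances. We do not study efficiency; see [4, 13].

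## 7 DISCUSSION

We have shown that solving conditions within strata and standardizing the solutions exhaust the identification strategies for a broad class of analyses that combine information. An investigator can list the studies, the recorded covariates, and the assumptions, and then determine before collecting data whether the effect will be identified. Repeating the calculation shows which additional covariate, treatment arm, or outcome measurement would suffice.

The results have limits. For general nonlinear conditions, Proposition 4 concerns local identification; the global statements are Propositions 5 and 6. We assume common covariate support, although particular formulas need less. We do not cover conditions that place a covariate to the left of the conditioning bar, or that equate means given different covariate sets. A finite-valued covariate involved in such a condition can be moved into $Z$, at the cost of increasing $r$. Finally, we do not derive sharp bounds for bounded outcomes when identification fails.

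## SUPPLEMENT

For unlisted $J$, define $\Lambda_J$ as in Section 5.5, an empty intersection being $\mathbb R^r$. Then $\Lambda_K\subseteq\Lambda_J$ whenever $K\subseteq J$.

### S1 Regular points and the proof of Proposition 1

**Lemma S1.**

*(a) The regular points form an open subset of full measure in $C_J$, and $N_J(tz)=N_J(z)$ for $t>0$.*

*(b) A linear functional that vanishes on $N_J(z)$ for a set of regular $z$ of positive measure vanishes on $\Lambda_J$. If the algorithm fails, then $d\psi(z)$ is nonzero on $N_\emptyset(z)$ for all $z$ in an open set of full measure.*

*(c) Each regular point has a coordinate box in $C_J$, with coordinates $(\xi,\zeta)$, in which two points differ by an element of $\bar\Lambda_J$ exactly when they have the same $\xi$. In that case they differ by an element of $\Lambda_J$.*

*Proof.* Let $B$ be a matrix with kernel $\bar\Lambda_J$. Regular points are those at which $B\,d\varphi_J$ has its maximal rank $\rho$. By (C2), each minor of this matrix vanishes either identically or on a null set. This and the invariance of $C_J$ under scaling give (a).

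At a regular point, a functional $\ell$ vanishes on $N_J(z)$ exactly when appending the row $\ell\,d\varphi_J$ leaves the rank equal to $\rho$. The minors of order $\rho+1$ obey the same dichotomy. The argument also applies to the row $d(\psi\circ\varphi_\emptyset)$, which proves (b).

For (c), apply the constant rank theorem to $z\mapsto Bz$ on $C_J$. The slices of constant $\xi$ are connected, and their tangent spaces are $N_J(z)\subseteq\Lambda_J$. Each slice therefore lies in a coset of $\Lambda_J$. ∎

By (b), adding $N_J(z)$ at a point drawn from a density almost surely enlarges any proper subspace of $\Lambda_J$. Hence $r$ random points suffice to compute $\Lambda_J$, and one suffices for the final test.

*Proof of Proposition 1.* Let $\theta'$ be in the model, with the same data as $\theta$. By compactness, if $\theta'$ is close enough to $\theta$, then $\theta'_J(x_J)$ and $\theta_J(x_J)$ lie in a common box for almost every $x_J$.

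Suppose that $\theta'_{J'}-\theta_{J'}\in\Lambda_{J'}$ for all listed $J'\supsetneq J$. Averaging and using the data gives $\theta'_J-\theta_J\in\bar\Lambda_J$. Lemma S1(c) then gives $\theta'_J-\theta_J\in\Lambda_J$. By downward induction, $\theta'_\emptyset$ and $\theta_\emptyset$ lie on one slice. Since the algorithm succeeds, $\psi$ is constant on that slice. ∎

### S2 Proofs of Propositions 2 and 7

For an array on $\Gamma_J$, let $\mathsf A$ return its averages along each coordinate.

**Lemma S2.** *Let $z^0$ be a rich array, with $J\ne\emptyset$. There is a continuous map $(z,w)\mapsto z'$, defined for arrays $z$ in $C_J$ near $z^0$ and small arrays $w$ in $\Lambda_J$, such that*
$$z'(i)\in C_J,\qquad z'(i)-z(i)\in\Lambda_J,\qquad \mathsf A(z'-z)=\mathsf Aw,$$
*and $z'=z$ when $w=0$.*

*Proof.* In the boxes of Lemma S1(c), obtain $z'$ from $z$ by adding $\Delta_i$ to the $\zeta$-coordinate of entry $i$. The map $\Phi(z,\Delta)=\mathsf A(z'-z)$ takes values in the linear space $W=\mathsf A(\Lambda_J^{\Gamma_J})$, and $\Phi(z,0)=0$.

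Its derivative in $\Delta$ at $(z^0,0)$ has image $\mathsf A\big(\prod_iN_J(z^0(i))\big)$, which equals $W$ by richness. Restrict $\Delta$ to a subspace on which this derivative is a bijection onto $W$. The implicit function theorem then solves $\Phi(z,\Delta)=\mathsf Aw$. ∎

Call a family of functions $(b_K)_{K\subsetneq J}$ *consistent* if each averages to those with smaller index sets. For such a family, put
$$w=\sum_{K\subsetneq J}(-1)^{|J\setminus K|+1}b_K.\tag{S1}$$
The average of $w$ over coordinate $j$ is $b_{J\setminus\{j\}}$, because all other terms cancel in pairs $K$, $K\cup\{j\}$.

*Proof of Proposition 2.* For a finite-valued covariate, let $R_j=\Gamma_j$. For a continuous covariate, let $R_j=\Gamma_j+[-\epsilon_0,\epsilon_0]$. Choose $\epsilon_0$ so that these intervals are disjoint and lie in $[0,1]$, and so that the shifted arrays $\theta_J(\cdot+t)$ stay in a compact neighborhood on which Lemma S2 applies. Write $R_J=\prod_{j\in J}R_j$, and let $|R_J|$ be its measure.

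We construct functions $b_J:R_J\to\Lambda_J$, in order of increasing $|J|$, with three properties:

- They are consistent under averaging over the sets $R_j$.
- For listed $J$, $\theta_J+b_J/|R_J|$ takes values in $C_J$.
- They tend uniformly to zero as $z\to\theta_\emptyset$.

Start with $b_\emptyset=z-\theta_\emptyset$, which lies in $\Lambda_\emptyset$ by Lemma S1(c). Given the functions for all proper subsets of $J$, form $w$ by (S1). It takes values in $\Lambda_J$.

If $J$ is unlisted, set $b_J=w$. If $J$ is listed, apply Lemma S2 for each shift $t$ to the arrays $\theta_J(\cdot+t)$ and $w(\cdot+t)/|R_J|$. Define $b_J(\cdot+t)$ as $|R_J|$ times the resulting increment. For each shift, $b_J$ and $w$ have the same averages over $\Gamma_j$, so they have the same averages over $R_j$. Continuity in Lemma S2 gives measurability and uniform smallness.

For the full set $F=\{1,\dots,p\}$, let $\theta'=\theta+1_{R_F}b_F/|R_F|$. Consistency gives
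$$\theta'_J=\theta_J+1_{R_J}b_J/|R_J|\qquad\text{for every }J.$$
For $z$ close enough to $\theta_\emptyset$, this law satisfies positivity and is within $\epsilon$ of $\theta$. It belongs to the model, and $\theta'_\emptyset=z$. Its data are unchanged because $\Lambda_J\subseteq\ker D_J$. ∎

*Proof of Proposition 7.* We construct consistent functions $\theta'_J$ with values in $C_J$ and with $\theta'_J-\tilde\theta_J\in\Lambda_J$. Start from $\theta'_\emptyset=\tilde\theta_\emptyset$.

Given these functions for all $K\subsetneq J$, put $b_K=\theta'_K-(\tilde\theta_J)_K$. This family is consistent and small. It takes values in $\Lambda_K+\Lambda_J=\Lambda_J$, by the stratum equations. Form $w$ by (S1).

If $J$ is unlisted, set $\theta'_J=\tilde\theta_J+w$. Otherwise obtain $\theta'_J$ by applying Lemma S2 to $(\tilde\theta_J,w)$. The function for the full set is a law in the model, and $D_J\theta'_J=D_J\tilde\theta_J=\hat D_J$. ∎

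### S3 Proofs of Propositions 3 and 4

Call an array *additive* if it has the form $F=\sum_{j\in J}F_j$, where $F_j$ does not depend on coordinate $j$. Among arrays with values in $\Lambda_J$, the additive ones form the orthogonal complement of $\ker\mathsf A$. An array $z$ of regular points is therefore rich exactly when
$$F\text{ additive and }\Lambda_J\text{-valued},\quad F(i)\perp N_J(z(i))\ \text{ for all }i\quad\Longrightarrow\quad F=0.\tag{S2}$$
Additive arrays restrict to additive arrays on subgrids. Consequently, an array is rich if each of its entries lies in a rich subgrid.

The next lemma uses sums modulo $d$, as in the parity constructions of [5]. Its final step is the Vandermonde argument behind the BCH bound [19].

**Lemma S3.** *Let $J\neq\emptyset$, and let $v_0,\dots,v_{d-1}$ be regular points of $C_J$. Suppose that $\Lambda_J$ is spanned by subspaces each of which equals $N_J(v_\sigma)$ for $|J|$ consecutive indices $\sigma$. Then the array on $\mathbb Z_d^J$ given by $z(i)=v_{\sigma(i)}$, where $\sigma(i)=\sum_ji_j \bmod d$, is rich.*

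*Proof.* We first show that a scalar additive array $F$ is zero if it vanishes on $|J|$ consecutive level sets of $\sigma(\cdot)$. Write $F(i)=\sum_k\hat F(k)\omega^{k\cdot i}$, where $\omega$ is a primitive $d$th root of unity. Additivity gives $\hat F(k)=0$ unless some $k_j=0$.

For every $k$, and each of the $|J|$ levels $\sigma$,
$$0=\sum_{i:\,\sigma(i)=\sigma}F(i)\,\omega^{-k\cdot i}=d^{|J|-1}\sum_{t\in\mathbb Z_d}\hat F(k+t\mathbf 1)\,\omega^{t\sigma}.$$
Only the values $t=-k_j$ can contribute, and there are at most $|J|$ of them. These equations form a Vandermonde system with distinct nodes $\omega^t$, so all the coefficients vanish.

Now let $F$ satisfy the premise of (S2), and let $n$ belong to one of the spanning subspaces. The scalar additive array $n\cdot F$ vanishes on $|J|$ consecutive level sets, so it is zero. Hence $F\perp\Lambda_J$, and $F=0$. ∎

*Proof of Proposition 3(a).* The case $J=\emptyset$ is Lemma S1(a), and the case $\Lambda_J=\{0\}$ follows from it. Otherwise let $d=|J|\dim\Lambda_J$. Choose $\dim\Lambda_J$ regular points whose spaces $N_J$ span $\Lambda_J$, and repeat each $|J|$ times. Lemma S3 gives a rich array with sides $d$.

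For an array of parameter values $t_i$, consider the linear map
$$(\Delta_i)_i\longmapsto\Big(\big(B\,d\varphi_J(t_i)\Delta_i\big)_i,\ \mathsf A\big(d\varphi_J(t_i)\Delta_i\big)_i\Big).$$
At a regular array, its rank is $\rho|\Gamma_J|+\dim\mathsf A\big(\prod_iN_J(z(i))\big)$. Richness is thus equivalent to the nonvanishing of some minor of order $\rho|\Gamma_J|+\dim\mathsf A(\Lambda_J^{\Gamma_J})$, which is an open condition.

For sides $d$, one such minor is not identically zero. By (C2), it is nonzero almost everywhere. On larger grids, almost every array has all its subgrids with sides $d$ rich, and so is itself rich. ∎

*Proof of Proposition 3(b).* We split each stratum into pieces that average to it, a device familiar from [20].

*Step 1: splitting a point.* Fix a nonempty listed $J$ and $\epsilon_J>0$. We claim that there is $\kappa_J>0$ with the following property for all large $d$. Every $z\in V_J$ within $\kappa_J$ of the range of $\theta_J$ is the average of a list $v_0(z),\dots,v_{d-1}(z)$ that satisfies the hypothesis of Lemma S3 and lies within $\epsilon_J$ of $z$.

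By compactness, it suffices to work near one value $z^*$ of $\theta_J$. Consider the regular points within $\epsilon_J/4$ of $z^*$. The point $z^*$ is interior, relative to $V_J$, to their convex hull. Otherwise a separating functional, nonzero on $V_J$, would have a local minimum on $C_J$ at $z^*$, because regular points are dense. This would contradict balance.

Choose finitely many of these points $z_l$ so that $z^*$ is interior to their convex hull and the spaces $N_J(z_l)$ span $\Lambda_J$. The latter is possible by Lemma S1(b). Every $z\in V_J$ near $z^*$ is then a convex combination $\sum_lq_lz_l$ whose weights are uniformly bounded away from zero.

For large $d$, choose integers $n_l\ge p$ with $\sum_ln_l=d$ and $|n_l-dq_l|\le1$. List the point $(dq_l/n_l)z_l$ exactly $n_l$ times in succession. The list averages to $z$, and its scale factors tend uniformly to one. Since scaling does not change $N_J$, the claim follows.

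*Step 2: choosing tolerances.* Choose the $\epsilon_J$ from the largest set to the smallest so that $\sum_{K\subsetneq J}\epsilon_K<\kappa_J/2$ and $\sum_J\epsilon_J<\epsilon/2$, with sums over listed sets. Take one $d$ that works for all $J$.

Let $\bar\theta$ be the step law obtained by averaging $\theta$ over the cells of a partition. Choose the partition so that $\bar\theta$ is within $\epsilon/2$, and within every $\kappa_J/2$, of $\theta$. Then $\bar\theta_J$ takes values in $V_J$, and $\bar\theta_\emptyset=\theta_\emptyset$.

Divide each interval of covariate $j$ into equal pieces. Label these pieces by all vectors $(c_{j,J})_{J\in\mathcal J:\,j\in J}$ with entries in $\mathbb Z_d$.

*Step 3: assembling the law.* Let $\theta_\emptyset+\delta_\emptyset$ be any regular point of total mass one with $|\delta_\emptyset|<\epsilon_\emptyset$. For nonempty listed $J$, in increasing order, define
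$$z_J=\bar\theta_J+\sum_{K\in\mathcal J,\ K\subsetneq J}\delta_K,\qquad \sigma_J=\sum_{j\in J}c_{j,J}\bmod d,\qquad \delta_J=v_{\sigma_J}(z_J)-z_J.$$
By (C3), $z_J\in V_J$. By Step 2, $z_J$ is within $\kappa_J$ of the range of $\theta_J$. Thus $\delta_J$ is well defined, lies in $V_J$, and has norm at most $\epsilon_J$.

The function $z_J$ does not depend on the labels $c_{j,J}$. Hence $\delta_J$ averages to zero over each covariate in $J$. For $\theta'=\bar\theta+\sum_J\delta_J$, it follows that
$$\theta'_J=z_J+\delta_J=v_{\sigma_J}(z_J)\in C_J.$$
For small $\epsilon$, this is a regular step law in the model, within $\epsilon$ of $\theta$. Each cell lies in a subgrid obtained by varying only $(c_{j,J})_{j\in J}$. That subgrid is rich by Lemma S3, so the whole array is rich. ∎

*Proof of Proposition 4.* Statement 1 implies statement 2 by Proposition 1, and statement 2 implies statement 3.

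Suppose that the algorithm fails. By Lemma S1(b), $d\psi(z)$ is nonzero on $N_\emptyset(z)$ on an open set of regular points of full measure. This set is invariant under scaling. If $\theta$ is rich and $\theta_\emptyset$ lies in this set, then $\psi$ takes different values at points of its slice arbitrarily near $\theta_\emptyset$. Proposition 2 shows that $\psi$ is not locally identified at $\theta$.

To obtain such a law, apply Proposition 3(b) to the constant law at the common balanced point, normalized to mass one. Viewing the resulting step law as having finite-valued covariates contradicts statement 3. ∎

### S4 Proof of Proposition 5

Rules (R0) and (R2) follow from iterated expectation, (R1) is an assumption, and (R3) is linear algebra. The rules are therefore valid for every distribution with common support and finite means. Each listed set requires Gaussian elimination in the unknowns $h(\mu_{s,u})$, which gives the operation count. It remains to prove the converse.

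*Step 1: the general framework applies.* Take $Z=(1\{S=s\},1\{S=s\}Y^u)_{s,u}$, and write $z=(f_s,\nu_{s,u})$ with $\nu_{s,u}=f_s\mu_{s,u}$. The map $D_J$ records $f_s$ if $J\subseteq O_s$, and records the $\nu_{s,u}$ supplied by (T1).

On the difference scale, first apply (R0). This changes neither the model nor the fact that $L_J$ contains the arrays $\alpha_e+\beta_a$.

The set $C_J$ is parametrized by $f_s>0$ and by arrays $\eta\in L_J$ with entries in $h(I)$, through $\nu_{s,u}=f_sH(\eta_{s,u})$. The parameter domain is convex, so (C2) holds. Tangent vectors have the form
$$\big(\dot f_s,\ \mu_{s,u}\dot f_s+f_sH'(\eta_{s,u})\,n_{s,u}\big),\qquad n\in L_J.\tag{S3}$$

We use the following fact. If $k$ is analytic and $k''\not\equiv0$, then the constant 1 and the functions $k(\alpha_e+\beta_a)$ are linearly independent. Indeed, differentiating a linear relation in $\alpha_e$ and $\beta_a$ isolates the coefficient of $(e,a)$. When $H$ is not a polynomial, this applies to both $H$ and $H'$.

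The span $V_J$ is a direct sum of source blocks $V_{J,s}$, because the $f_s$ vary separately. On the difference scale, $V_{J,s}=\mathbb R\oplus\operatorname{proj}_sL_J$, so (R0) gives (C3). On the other scales, the independence fact shows that $V_{J,s}$ is the whole block, so (C3) again holds.

*Step 2: a common balanced point.* Take equal $f_s$, and set all $\eta_{s,u}$ equal to a constant $\eta^0$. Off the difference scale, choose $\eta^0$ with $H''(\eta^0)\ne0$.

A linear functional has the form $\ell=\sum_sf_s\ell_s$, where $\ell_s=c_s+\sum_uc_{s,u}\mu_{s,u}$. Suppose that it has a local minimum at this point. Varying $f_s$ shows that each $\ell_s$ is zero there. For every nearby $f$, the function $\sum_sf_s\ell_s$ therefore has a local minimum in $\eta$ at the same point. Since $f$ ranges over an open set, each $\ell_s$ has zero derivative along $L_J$.

On the difference scale, this gives $\ell=0$ on $C_J$. On the other scales, move in the directions $\alpha_e+\beta_a$. The zero derivative shows that each table $c_{s,(e,a)}$ has zero row and column sums. The second-order term is then
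$$H''(\eta^0)\sum_{e,a}\Big(\sum_sf_s\,c_{s,(e,a)}\Big)\alpha_e\beta_a.$$
This takes both signs unless all its coefficients vanish. Varying $f$ gives $c_{s,u}=0$, and hence $c_s=0$. The point is balanced.

*Step 3: the algorithm reduces to the rules.* We show by downward induction that $\Lambda_J$ is a direct sum of source blocks of the following form.

- If $J\not\subseteq O_s$, the block is $V_{J,s}$.
- If $J\subseteq O_s$, the block consists of the vectors with $\dot f_s=0$ whose $\nu$-part is annihilated by every combination of the $\mu_{s,u}$ that the rules derive at $J$. Off the difference scale, these combinations are spanned by single means.

Assume this for larger sets. By (C3), the blocks $V_{J',s}$ place no restriction on tangent vectors of $C_J$.

Let $L_J^0$ consist of those $n\in L_J$ that are annihilated by all combinations supplied by (R1) and (R2). Then $N_J(z)$ consists of the vectors (S3) with $n\in L_J^0$ and with $\dot f_s=0$ whenever $J\subseteq O_s$. Here we use that either $H'$ is constant or the supplied combinations are single means. In particular, every point is regular.

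Rescaling the block of one source preserves $C_J$ and $\bar\Lambda_J$, and therefore preserves $\Lambda_J$. Hence $\Lambda_J$ is a direct sum of source blocks. If $J\not\subseteq O_s$, varying $\dot f_s$ produces every vector $(1,\mu_s)$, so the block is $V_{J,s}$.

If $J\subseteq O_s$, a coefficient vector $(c_u)$ annihilates the block exactly when
$$\sum_uc_uH'(\eta_{s,u})\,n_{s,u}=0\qquad\text{for all admissible }\eta\text{ and all }n\in L_J^0.\tag{S4}$$
On the difference scale, this says that the combination annihilates $L_J^0$, which is rule (R3). On the other scales, the independence fact makes (S4) equivalent to $c_un_{s,u}=0$ for every $u$ and $n$. That is, (R3) derives each mean appearing in the combination. This completes the induction.

At $J=\emptyset$, condition (S4) is also the success criterion for the estimand $\sum_uc_u\mu_{s,u}$. For $\sum_uc_uh(\mu_{s,u})$, the criterion is $\sum_uc_un_{s,u}=0$ on $L_\emptyset^0$. In both cases, the algorithm succeeds exactly when the rules derive the estimand.

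*Step 4: matching the entire observed distribution.* Suppose that the estimand is not derived. Proposition 4 gives a law $\theta$ with finite-valued covariates, and laws $\theta'$ arbitrarily near it with the same data but a different value of $\psi$.

Choose two outcome values that strictly bracket all the means of $\theta$; for $I=(0,1)$, take 0 and 1. In each source, assign the treatments in use independently of $X$, with fixed positive probabilities $\pi_{s,a}$. Let the potential outcomes be conditionally independent given $(S,X,A)$.

Under the first distribution, use the covariate distribution of $\theta$ and the means $\mu_{s,u}(x)$, regardless of $A$. Under the second, use those of $\theta'$, with one exception. Suppose that source $s$ records outcomes under $a$, but $(s,a,O_s)$ is not listed in (T1). Then $\pi_{s,a}<1$. For $u=(e(s),a)$, give $Y^u$ the conditional mean
$$\frac{\nu_{s,u}(x)}{f'_s(x)}\quad\text{when }A=a,\qquad\qquad \frac{\nu'_{s,u}(x)-\pi_{s,a}\nu_{s,u}(x)}{(1-\pi_{s,a})f'_s(x)}\quad\text{when }A\ne a.$$
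These means are admissible when $\theta'$ is close to $\theta$. They average over $A$ to $\mu'_{s,u}(x)$, so (T2) holds.

The two distributions agree on $(S,X_{O_S},A)$. They also agree on the mean of $Y$ in every observed cell, by construction in the exceptional case and by equality of the data otherwise. Since $Y$ is two-valued, the observed distributions coincide.

For each triple in (T1), both sides of its equation equal $\nu_{s,u}(x_J)/f_s(x_J)$ under both distributions, again by equality of the data. In randomized sources there are no exceptions, so treatment is independent of all covariates and potential outcomes. ∎

### S5 Proof of Proposition 6

Take $Z=(1\{G=g\},1\{G=g\}Y^u)_{g,u}$, and write $z=(f,\nu)$. The conditions given $X_J$ read $M_J(f)\nu=0$, where the entries of $M_J$ are rational and homogeneous in $f$. Fix a largest minor of $M_J$ that is not identically zero. Let $C_J$ be the part of the solution set on which this minor is nonzero. Cramer's rule gives (C2).

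The data at the full covariate set include $f$ and the observed entries of $\nu$. Every $\bar\Lambda_J$ therefore lies in the subspace $\{\dot f=0\}$, and
$$N_J(z)=\ker M_J(f)\cap\bar\Lambda_J,\qquad \dim\Lambda_J\le|\mathcal G||\mathcal U|.$$
Regularity, richness, and the final test depend only on $f$.

Fix a grid with sides $p|\mathcal G||\mathcal U|$. Call the density of $(X,G)$ *good* if the following hold.

1. For each listed $J$, $f_J(x_J)$ is regular for almost every $x_J$.
2. For each listed $J$, the array of its values on the grid is rich.
3. If the algorithm fails, the estimand, as a linear functional of $\nu$, is nonzero on $N_\emptyset$.

These properties are invariant under scaling, so we may ignore normalization. Each map $f\mapsto f_J|_{\Gamma_J}$ is linear, continuous, and onto. By Proposition 3(a) and Lemma S1, properties 2 and 3 hold on an open dense set. With finite-valued covariates, all three properties hold almost everywhere.

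With continuous covariates, the nonregular values lie in the zero set of a nonzero polynomial $q$. The set of densities for which $\{x_J:q(f_J(x_J))=0\}$ has measure below $1/m$ is open, by upper semicontinuity of that measure. It is dense, by adding a small generic constant vector and applying Fubini's theorem. Intersecting over $m$ and $J$ shows that the good densities are residual.

Fix a good density. Suppose first that the algorithm succeeds, and take two distributions in the model with the same observed distribution. Their difference satisfies $M_J(f_J)(\nu'_J-\nu_J)=0$. Downward induction and averaging place this difference in $N_J\subseteq\Lambda_J$ almost everywhere. At $J=\emptyset$, the estimand annihilates it, so the estimand is identified.

Suppose instead that the algorithm fails. The law $(f,0)$ belongs to the model and is rich. Proposition 2 gives a bounded function $\delta$ such that $(f,\delta)$ satisfies all the conditions, $\delta_{g,u}=0$ for every observed pair, and the estimand at $(f,\delta)$ is nonzero.

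Starting from any distribution in the model with density $f$, replace each $Y^u$ by
$$Y^u+t\,\delta_{G,u}(X)/f_G(X).$$
No observed variable changes, and the conditions continue to hold by linearity. As $t$ ranges over $\mathbb R$, so does the estimand. ∎
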